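# On the size of the blocks in multigraviton amplitudes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kawai–Lewellen–Tye expression for the $n$-graviton tree amplitude splits into blocks of roughly $(n-3)!/2^n$ gluon orderings. We prove that no choice of bases of orderings does much better. In any block-diagonal or block-triangular form of the kernel, almost all orderings lie in blocks of size at least $(n-3)!/(\log n)^{33n}$. The best earlier bound on the largest block was exponential in $n$.

---

There has lately been renewed interest in how compactly graviton amplitudes can be written in terms of gluon amplitudes. The starting point is the Kawai–Lewellen–Tye (KLT) relation [1], whose field theory form for any number of gravitons was given by Bern *et al.* [2]. Abe [3] rearranged this formula into an outer "homogeneous" sum over subsets of the particles and two inner sums over permutations, and interpreted one inner sum as a Chan–Paton factor. The outer sum runs over the diagonal blocks of the KLT kernel, and the inner sums run over the rows and columns of one block.

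It was later understood that any two bases of $(n-3)!$ orderings give a KLT relation, whose kernel is the inverse of a matrix of biadjoint scalar amplitudes [4, 5]. One may therefore hope for bases with many more blocks and much shorter inner sums. Cachazo [6] asked whether the kernel can even be diagonal for all large $n$. Cachazo and Longia [7] recently showed that it cannot: a nonsingular diagonal submatrix of the biadjoint matrix has size at most $e^{-0.01n+O(1)}(n-3)!$. Taking one nonzero entry from each block, it follows that a block-diagonal kernel has a block of size at least $e^{0.01n-O(1)}$.

This leaves a wide range between exponential blocks and the factorial blocks of the KLT formula. In what follows we show that factorial blocks are unavoidable. The proof uses a degree count for a determinant, the fact that any two orderings of four legs share a planar tree, and an entropy inequality for random mergers of particles.

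Let us first recall the formulae we need. Put $N=(n-3)!$, and let the invariants $s_{uv}$ be generic, subject only to masslessness and momentum conservation. For a cubic tree $\Gamma$ let $D_\Gamma$ be the product of the invariants $s_I$ of its $n-3$ internal channels. Orient each vertex of $\Gamma$. Set $z_\Gamma(\alpha)=0$ if $\Gamma$ is not planar for the cyclic ordering $\alpha$. Otherwise $z_\Gamma(\alpha)$ is the product over vertices of $\pm1$, according to whether the planar drawing agrees with the orientation. Up to an overall sign, the biadjoint amplitude is

$$m(\alpha|\beta)=\sum_\Gamma \frac{z_\Gamma(\alpha)\,z_\Gamma(\beta)}{D_\Gamma}. \tag{1}$$

We use three standard facts.

1. The matrix $m$ has rank $N$, and $m(\alpha|\beta)\neq0$ exactly when some tree is planar for both orderings [5, 7].
2. The residue of $m$ at $s_I=0$ factorizes into two lower-point matrices. Its rank is therefore at most $e_I=(|I|-2)!\,(n-|I|-2)!$.
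3. For $k$ legs, the matrix $z_\Gamma(\alpha)$ has rank $(k-2)!$, by the Jacobi identity [8].

Two sets $A,B$ of $N$ orderings are a pair of *bases* if $\det m(A|B)\ne0$. The graviton amplitude is then proportional to

$$\sum_{\alpha\in A,\ \beta\in B}\mathcal C(\alpha)\,S[\alpha|\beta]\,\tilde{\mathcal C}(\beta),\qquad S^{\rm T}=m(A|B)^{-1}, \tag{2}$$

where $\mathcal C$ and $\tilde{\mathcal C}$ are colour-ordered gluon amplitudes. A *block form* is a pair of partitions $A=\bigsqcup A_i$, $B=\bigsqcup B_i$ with $|A_i|=|B_i|=t_i$ and

$$m(\alpha|\beta)=0\qquad\text{for }\alpha\in A_i,\ \beta\in B_j,\ i>j. \tag{3}$$

Since inversion preserves block triangularity, this covers every block-diagonal or block-triangular form of $S$. For $n=6$ the formula of [2, 3] has three blocks of size two. In general its blocks have size $\lfloor\frac{n-3}2\rfloor!\,\lceil\frac{n-3}2\rceil!=N\,2^{-n+O(\log n)}$.

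Our result is the following. *For all sufficiently large $n$, every block form of every pair of bases satisfies*

$$\sum_{i:\ t_i<N/(\log n)^{33n}}t_i\ <\ \frac{N}{\log n}. \tag{4}$$

To prove this, let $\mathcal I$ be any collection of blocks of total size at least $N/\log n$. We shall show that one of them has size at least $N/(\log n)^{33n}$. All implied constants are absolute.

We begin with the poles of the determinant. (Exact determinant formulae are known in related settings [9], but a bound suffices here.) Let $f(n)=\sum_I e_I/N$, with each channel counted once. If a new particle is added to either side of $I$, the two new values of $e$ sum to $(n-2)e_I$, while $N$ is also multiplied by $n-2$. The only other new channels are the $n$ pairs containing the new particle, and each contributes $1/(n-2)$ to $f(n+1)$. Hence

$$f(n)=n-3+2\sum_{j=1}^{n-3}\frac1j .$$

Say that $I$ *divides* a set $R$ of particles if each side of $I$ contains at least two elements of $R$. Adding the particles outside $R$ one at a time shows that the channels dividing $R$ have total weight $\sum e_I=Nf(|R|)$. Therefore

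$$\sum_{I\text{ not dividing }R}e_I\ \ge\ N(n-|R|). \tag{5}$$

The pole order of a determinant with simple poles in its entries is at most the rank of the residue. Thus

$$\det m(A|B)=\frac{\mathcal N}{\prod_I s_I^{e_I}},\qquad \deg\mathcal N=N\big(f(n)-n+3\big)\le4N\log n, \tag{6}$$

with $\mathcal N$ a nonzero polynomial. Its degree is small compared with that of the denominator, so the determinant cannot lose much of its singularity in a soft limit.

We use a soft limit with many scales. Put $\delta=(\log n)^{-2}$, $h_0=n$ and $h_k=\lceil(1-\delta)h_{k-1}\rceil$. Stop at the first index $r$ with $h_r\le(\log n)^{16}$, so that $r=O(\log^3n)$. A *flag* is a sequence of sets of particles $R_0\supset R_1\supset\dots\supset R_r$ with $|R_k|=h_k$. Given a flag, take

$$s(\epsilon)=\sum_{k=0}^r\epsilon^{\,r-k}s^{(k)},$$

where $s^{(k)}$ is generic massless kinematics for the particles in $R_k$, the other momenta being zero. The order of $s_I(\epsilon)$ at $\epsilon=0$ is the number of $k\in\{1,\dots,r\}$ for which $I$ does not divide $R_k$. Also $\mathcal N(s(\epsilon))$ is a nonzero polynomial in $\epsilon$ of degree at most $r\deg\mathcal N$. By (5) and (6),

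$$\operatorname{ord}\det m(A|B)\ \le\ 4rN\log n-N\sum_{k=1}^r(n-h_k). \tag{7}$$

A *branch* of a cubic tree $\Gamma$ is the set of leaves on one side of an edge. Let $\Pi_k$ consist of the maximal branches containing at most one element of $R_k$. Two such branches cannot cover all the leaves, so distinct ones are disjoint. Hence $\Pi_k$ is a partition, whose parts we call *clusters*. It has $b_k\ge h_k$ clusters and coarsens $\Pi_{k-1}$, where $\Pi_0$ consists of singletons. Exactly $n-b_k$ channels of $\Gamma$ fail to divide $R_k$. Thus

$$\operatorname{ord}D_\Gamma=\sum_{k=1}^r(n-h_k)-y(\Gamma),\qquad y(\Gamma)=\sum_{k=1}^r(b_k-h_k)\ge0 .$$

Now apply the Cauchy–Binet formula to (1) in each diagonal block, and select a nonzero term of least order. This gives a set $\mathcal T_i$ of $t_i$ trees whose vectors $z_\Gamma$ are linearly independent both on $A_i$ and on $B_i$. By (3) the full determinant is the product of the block determinants. So (7) gives

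$$\sum_i\sum_{\Gamma\in\mathcal T_i}y(\Gamma)\le4rN\log n .$$

Put $y_*=\lceil8r\log^2n\rceil=O(\log^5n)$. It follows that, for every flag,

$$\#\{(i,\Gamma):\ i\in\mathcal I,\ \Gamma\in\mathcal T_i,\ y(\Gamma)\le y_*\}\ \ge\ \frac N{2\log n}. \tag{8}$$

Next we describe how the blocks constrain one another. Let $F$ be a tree with vertices of any degree at least three, and put $d(F)=\prod_v(\deg v-2)!$. Form the matrix $z_\Gamma(\alpha)$ in which $\alpha$ runs over $A_i$, and $\Gamma$ runs over those cubic refinements of $F$ that are planar for some element of $B_i$. Let $n_i(F)$ be its rank, and set $g_i(F)=n_i(F)/d(F)$.

*Mark some quartic vertices of a tree $F$. For each $i$, let $F_i$ be obtained from $F$ by resolving any of the marked vertices, in any way. Then*

$$\sum_i g_i(F_i)\le1 . \tag{9}$$

The proof replaces $m$ by a matrix of smaller rank, an idea also used in [7]. If $F$ is planar for $\alpha$ and $\Gamma$ refines $F$, then $z_\Gamma(\alpha)$ is a product of one factor for each vertex of $F$. Let $\zeta_\Gamma(\alpha)$ be the product over the unmarked vertices only. By the third fact above, the matrix $\zeta$ has rank at most $d_0=\prod_{v\text{ unmarked}}(\deg v-2)!$.

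Group the rows of $\zeta$ according to the sets $A_i$. For the $j$-th group of columns take all refinements of $F$ that are planar for some element of $B_j$, repeating columns if necessary. Suppose that $\zeta_\Gamma(\alpha)\ne0$, where $\alpha\in A_i$ and $\Gamma$ is planar for $\beta\in B_j$. At a quartic vertex each cyclic order admits two of the three resolutions, so any two orders admit a common one. Using these resolutions at the marked vertices, and those of $\Gamma$ elsewhere, gives a tree planar for both $\alpha$ and $\beta$. Hence $i\le j$ by (3).

So $\zeta$ is block triangular, and the ranks $\rho_i$ of its diagonal blocks satisfy $\sum\rho_i\le d_0$. Suppose $F_i$ leaves $u$ marked vertices unresolved. Each of them contributes a factor of rank at most two to $z$, and each resolved one contributes a factor of rank at most one. Rank is submultiplicative under entrywise products, so $n_i(F_i)\le2^u\rho_i$. Since $d(F_i)=2^ud_0$, this proves (9). In particular $\sum_ig_i(F)\le1$ for every $F$.

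We now turn (8) into a statement about random trees. A chain of partitions $\Pi=(\Pi_0,\dots,\Pi_r)$ defines a tree $F(\Pi)$. It has a vertex $v$ for each cluster of $\Pi_k$ made of $c_v\ge2$ clusters of $\Pi_{k-1}$, and a top vertex joining the $b_r$ clusters of $\Pi_r$. Products over $v$ will omit the top vertex. A cubic tree refines the tree of its own chain. Hence at most $n_i(F(\Pi))$ members of $\mathcal T_i$ have a given chain $\Pi$.

For fixed numbers $b=(b_0,\dots,b_r)$, let $P_b$ be the law of the chain obtained by repeatedly merging a uniformly random pair of clusters. This is Kingman's coalescent [10]. Starting from $a$ clusters, it reaches a partition into $a'$ groups, of sizes $c$, with probability

$$\frac{\prod c!}{\Lambda(a,a')},\qquad \Lambda(a,a')=\frac{a!}{a'!}\binom{a-1}{a'-1}. \tag{10}$$

Equivalently, one puts the clusters in a random linear order and closes a random set of $a-a'$ gaps. With $w_k=b_{k-1}-b_k$ and $M(b)=n!/(b_r!\prod_kw_k!)$, formula (10) gives

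$$\frac{P_b(\Pi)}{d(F(\Pi))}=\frac{(b_r-1)\prod_vc_v}{(n-1)!\,M(b)} . \tag{11}$$

There are $M(h)$ flags. We claim that a chain with $y=\sum_k(b_k-h_k)$ arises from at most $n^y\prod_vc_v$ of them. Let $\lambda(u)$ be the first $k$ with $u\notin R_k$, or $r+1$ if there is none. Represent each cluster by a particle of largest $\lambda$, chosen among the representatives of its constituents. There are $\prod c_v$ possible systems of representatives. Let $\kappa(u)$ be the first $k$ at which $u$ is not a representative, or $r+1$ if there is none.

A cluster of $\Pi_k$ contains at most one element of $R_k$, so $\lambda(u)\le\kappa(u)$. Moreover $\sum_u(\kappa(u)-\lambda(u))=y$. Thus each system of representatives leaves at most $n^y$ possibilities for $\lambda$, as claimed.

Sum (8) over all flags. At most $n^{y_*}$ vectors $b$ occur, and each satisfies $M(b)\le n^{y_*}M(h)$. Using the claim, (11), and $(n-1)!\le n^2N$, we find a vector $b$ with $0\le b_k-h_k\le y_*$ such that

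$$Z:=\sum_\Pi P_b(\Pi)\sum_{i\in\mathcal I}g_i(F(\Pi))\ \ge\ \frac1{2n^{3y_*+2}\log n}.$$

Fix this $b$ and write $P=P_b$. Then

$$L:=\log(1/Z)=O(\log^6n),\qquad w_k=(1+o(1))\,\delta\, b_{k-1}\ \ge\ \tfrac12(\log n)^{14}. \tag{12}$$

Define a joint law for a chain $\Pi$ and a block label $\ell\in\mathcal I$ by

$$Q(\Pi,\ell)=P(\Pi)\,g_\ell(F(\Pi))/Z .$$

Expectations $\mathbb E$ and entropies $H$ refer to $Q$ unless stated otherwise. The quantity

$$D_k=\mathbb E\log\frac{Q(\Pi_k\,|\,\Pi_0,\dots,\Pi_{k-1},\ell)}{P(\Pi_k\,|\,\Pi_{k-1})}$$

measures how strongly the label restricts the mergers at level $k$. A small block must restrict them strongly. We shall show that $D_k/w_k$ can hardly increase as $k$ decreases, and that it is small at $k=r$.

Two preliminary estimates are needed. The first says that large mergers are rare. Consider a passage through one or two consecutive levels, with $W$ mergers among $a$ clusters. Let $T_j=\sum\max(c-j,0)$, summed over the resulting groups of sizes $c$. Then

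$$\mathbb E\,T_2=O(\delta W),\qquad \mathbb E\,T_3=O(\delta^2W). \tag{13}$$

Indeed, in the description following (10), $T_j$ counts the runs of $j$ consecutive closed gaps, overlaps included. Close the gaps independently with probability $\theta=W/(a-1)\le3\delta$. Then $T_j$ splits into $j$ sums of independent indicators, and Hölder's inequality bounds the mean of $e^{T_j/j}$ by $e^{2\theta^ja/j}$. Conditioning on exactly $W$ closed gaps costs a factor of at most $n$. Passing from $P$ to $Q$ costs at most $e^L$, by (9). Jensen's inequality now gives $\mathbb E\,T_j\le j(L+\log n)+2\theta^ja$, and (13) follows from (12).

The second estimate is an analogue for the coalescent of Han's inequality [11].

*Let $U$ be a random partition of $a$ clusters into $a-W$ groups, with an arbitrary law. Run the coalescent conditioned to reach $U$. Let $d_j$ be the relative entropy of the partition after $j$ mergers with respect to its unconditioned law. Then*

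$$d_j\le\frac jW\,d_W . \tag{14}$$

To see this, note that the density of the first $j$ mergers depends only on the partition they produce. So $d_{j+1}-d_j$ is the mean of $\log\binom x2-H(\text{next pair})$, where $x=a-j$ and the entropy is conditional on the first $j$ mergers. As $d_0=0$, it suffices to show that these increments do not decrease.

Condition on the first $j$ mergers. The probability of the next two mergers depends only on their outcome. Call it $\psi(uv,u'v')$ for two disjoint pairs, and $\psi(uvu')$ for a triple. The first of the two mergers then has the law

$$\pi(uv)=\sum_{u'v'}\psi(uv,u'v')+\sum_{u'}\psi(uvu').$$

After this merger, discard the name of one of the two merged clusters at random, and give the other name to their union. The second merger is now a pair $e$ of original names, and it has the same law $\pi$. The disjoint terms plainly agree. The term $\psi(uvu')$ arises twice with weight $\frac12$, according to whether $u'$ was absorbed by $u$ or by $v$.

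Put $\pi(u)=\sum_v\pi(uv)$, so that $\sum_u\pi(u)=2$. The discarded name is $u$ with probability $\pi(u)/2$, and in that case $e$ avoids $u$. The mutual information between $e$ and the discarded name is therefore at least

$$-\sum_u\frac{\pi(u)}2\log\big(1-\pi(u)\big)\ \ge\ -\log\Big(1-\frac12\sum_u\pi(u)^2\Big)\ \ge\ -\log\Big(1-\frac2x\Big),$$

by the Jensen and Cauchy–Schwarz inequalities. The last expression equals $\log\binom x2-\log\binom{x-1}2$. Hence the entropy of the first pair exceeds the conditional entropy of the second by at least this amount. This proves (14).

We can now compare adjacent levels. Fix $k<r$, and put $U=\Pi_{k+1}$, $W=w_k+w_{k+1}$ and $p=w_k/W$. Call the clusters of $\Pi_{k-1}$ *pieces*. Given $U$, define a law $\hat P$ on intermediate partitions as follows: order the pieces in each cluster of $U$ at random, and close each gap independently with probability $p$.

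Under $\hat P$ the clusters of $U$ are independent. The number $J$ of closed gaps is binomial with mean $pW$, whatever $U$ is. Given $J$, formula (10) shows that $\hat P$ is the law after $J$ mergers of the coalescent conditioned to reach $U$. Since $w_k$ is the most likely value of $J$,

$$P(\Pi_k\,|\,\Pi_{k-1},U)\le(W+1)\,\hat P(\Pi_k\,|\,U). \tag{15}$$

Let $X$ be the restriction of $\Pi_k$ to the clusters of $U$ having at most three pieces. Let $Y$ be all the remaining data of the chain. In a cluster with at most two pieces, changing $X$ does not affect $F(\Pi)$. In a cluster with three pieces, it only decides whether and how one quartic vertex is resolved. Thus, if $G_i(Y)$ is the maximum of $g_i(F(\Pi))$ over chains with data $Y$, then (9) gives $\sum_iG_i(Y)\le1$.

By (15) it follows that

$$Q(\Pi,\ell)\le(W+1)\,e^L\,\mu(Y,\ell)\,\hat P(X|U).$$

Here $\mu$ is the product of $G_\ell(Y)$, the $P$-probability of the partitions other than $\Pi_k$, and the $\hat P$-probability of the part of $\Pi_k$ recorded in $Y$. It has total mass at most one, so $\mathbb E\log[Q(Y,\ell)/\mu(Y,\ell)]\ge0$. Therefore

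$$\mathbb E\log\frac{Q(X|Y,\ell)}{\hat P(X|U)}\le L+\log(W+1). \tag{16}$$

Marton's inequality [12] states that a law with relative entropy $D$ with respect to a product law on $W$ coordinates can be coupled to it so that, on average, at most $\sqrt{WD/2}$ coordinates differ. We apply it to (16), given $(Y,\ell)$; there are at most $W$ nontrivial coordinates. In the clusters of $U$ with four or more pieces we draw afresh from $\hat P$.

This produces a partition $\Pi'$ whose law, given $\Pi_0,\dots,\Pi_{k-1}$, $U$ and $\ell$, is exactly $\hat P$. Let $\xi$ be the number of pieces lying in clusters of $U$ on which $\Pi'$ and $\Pi_k$ differ. The clusters with four or more pieces contain at most $4T_3$ pieces in all. Hence, by (12), (13) and (16),

$$\mathbb E\,\xi\le3\sqrt{W\big(L+\log(W+1)\big)/2}+4\,\mathbb E\,T_3=O(\delta^2W). \tag{17}$$

Define $D'$ in the same way as $D_k$, with $\Pi'$ in place of $\Pi_k$, conditioning also on its number $J$ of mergers and comparing with the coalescent after $J$ mergers. Given $\Pi_0,\dots,\Pi_{k-1}$ and $\ell$, the mean relative entropy of $U$ is at most $D_k+D_{k+1}$, by the chain rule. Averaging (14) over $J$ gives

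$$D'\le p\,(D_k+D_{k+1}). \tag{18}$$

To return from $D'$ to $D_k$, note that $\Pi'$ can be recovered from $\Pi_{k-1}$ and $\Pi_k$ by listing $\xi$ pieces with their new cluster labels. Its conditional entropy therefore exceeds that of $\Pi_k$ by at most $(2\,\mathbb E\,\xi+2)\log n$. Next compare the probabilities (10) of the two partitions. Their numerators differ by a factor of at most $n^\xi$. Their denominators differ by a factor of at most $n^{2\xi}$, because $|J-w_k|\le\xi$ and

$$\frac{\Lambda(a,a'-1)}{\Lambda(a,a')}=\frac{a'(a'-1)}{a-a'+1}. \tag{19}$$

Thus $D_k\le D'+(5\,\mathbb E\,\xi+2)\log n$. Combining this with (17) and (18), and using $w_{k+1}/w_k=1+o(1)$, we obtain

$$\frac{D_k}{w_k}\le\frac{D_{k+1}}{w_{k+1}}+O(\delta^2\log n).$$

The errors sum to $O(r\delta^2\log n)=O(1)$. At the last level, (10) and (19) give $D_r\le\log\Lambda(b_{r-1},b_r)\le2w_r\log b_{r-1}$, and $b_{r-1}\le2(\log n)^{16}$. Since $\sum w_k\le n$, we conclude that

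$$\sum_{k=1}^rD_k\le32\,n\log\log n+O(n). \tag{20}$$

It remains to relate this to the block sizes. The rank $n_i(F)$ is at most the number of $\alpha\in A_i$ for which $F$ is planar. A fixed cyclic ordering is planar for exactly $M(b)$ chains, since such a chain is specified by the level at which each gap closes. Also $\prod c_v\le2^n$. Hence (11) gives

$$Z\,Q(\ell=i)\le t_i\,\frac{n\,2^n}{(n-1)!}.$$

On the support of $Q$ we have $g_\ell(F)\ge1/d(F)$. By the chain rule,

$$\sum_kD_k=\mathbb E\log\frac{g_\ell(F(\Pi))}{Z\,Q(\ell)}\ \ge\ \log\frac{(n-1)!}{n\,2^n}-\mathbb E\log t_\ell-\mathbb E\log d(F(\Pi)).$$

Finally, $\log d(F(\Pi))\le\big(b_r+\sum_v(c_v-2)\big)\log n$. By the first estimate in (13), its mean is $O(\delta n\log n)=o(n)$. Together with (20), this yields

$$\mathbb E\log t_\ell\ \ge\ \log N-32\,n\log\log n-O(n).$$

For large $n$, some block in $\mathcal I$ therefore has size at least $N/(\log n)^{33n}$. If (4) failed, we could take $\mathcal I$ to be the blocks smaller than this, and would have a contradiction. This completes the proof.

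In summary, we have determined to leading order how far the KLT kernel can be broken into blocks. Minimized over all bases and block forms, the size of the largest block lies between $N/(\log n)^{33n}$ and $N\,2^{-n+O(\log n)}$, and so equals $((n-3)!)^{1-o(1)}$. The permutation sum that forms the Chan–Paton factor of [3] thus runs over a block whose factorial size no change of bases can remove. Likewise the minimum of $\sum_it_i^2$ is $((n-3)!)^{2-o(1)}$. This sum is the number of terms in (2) when the kernel is block diagonal with full blocks, as in [1–3].

The result is asymptotic and concerns generic kinematics. It does not bound the number of nonzero entries inside a block, so a much shorter formula is not excluded, but it would have to rely on zeros inside a factorially large block. Whether this can happen, and whether $(\log n)^{33n}$ can be replaced by a simple exponential, are questions we leave open.
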